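\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\vf}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\ts}{\tilde s}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}
\title{\bf Quantization rule for dyonic dilaton black holes with two horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove two results on static spherically symmetric dyons with two regular horizons. For large dilaton couplings $a,b$ with any fixed ratio, the horizon values of the dilaton obey an explicit rule of Bohr--Sommerfeld type, and we find their limiting density. The number of solutions grows at least linearly with the couplings for every ratio. For a range of ratios, distinct solutions of the same sign have the same number of zeros. We also find all even analytic black hole potentials for which the Reissner--Nordstr\"om solution is not isolated among two-horizon solutions. There is exactly one for each triangular number $n(n+1)/2$, and it has a continuous family of such solutions. Only the first two of these potentials come from exponential couplings.
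\end{abstract}

\section{Introduction}

Observations now probe the exterior of black holes, but our knowledge of the interior still comes from the field equations alone. A basic question is whether the inner horizon of the Reissner--Nordstr\"om (RN) solution survives when a scalar field is present. In many models it does not; see \cite{CLY}, and \cite{CBS} for a recent discussion of exceptions. The dyonic dilaton black hole is a simple model in which it survives for some solutions and not for others.

Exact dyons with two regular horizons have long been known for the dilaton couplings $a=1$ and $a=\sqrt3$ \cite{DM,G82,GM}. Poletti, Twamley and Wiltshire \cite{PTW} proposed that such solutions exist precisely when $a^2=n(n+1)/2$. The same triangular numbers appear for extremal dyons \cite{GKO}. With different magnetic and electric couplings $a,b$, further exact solutions come from Toda chains of rank two \cite{Iv,Dav,ZGC,LWWZ}. Among the cases with $a=b$, these give nothing beyond $n=1,2$.

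Davydov \cite{Dav} found numerically that the solutions fall into two classes. In the first class, which occurs at the Toda couplings, the horizon value of the dilaton is arbitrary. In the second class the coupling varies continuously and the horizon value is discrete. He computed these values for $a=b$ and suggested that their number is unbounded as $a$ grows. For $a=b$ the equations also describe radial solutions of a planar Liouville system. In that setting, branches were shown to bifurcate from the triangular values \cite{GGW}, and to be global and disjoint \cite{BGG}. Radial solutions of related singular systems, including their limits for large initial data, were analysed in \cite{PT}. To our knowledge, neither the law governing the discrete spectrum nor the extent of the first class beyond exponential couplings has been determined.

Here we address both questions analytically. Section~2 describes the model. In Section~3 we reduce it to one equation on a sphere and find all even analytic potentials with solutions of the first class near RN (Theorem~\ref{T1}). In Section~4 we derive the quantization rule and the density of the second class for two large couplings (Theorem~\ref{T2}). The Conclusion states what remains open. We use three classical tools: Newton iteration with a shrinking domain \cite{Moser}, averaging \cite{Arnold}, and the billiard picture of exponential walls \cite{DHN}.

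\section{The Model}

Consider the four-dimensional action
\begin{equation}
S=\int\Big[R-\tfrac12(\nabla\vf)^2-\tfrac12f_1(\vf)F_{[2]}^2-\tfrac12f_2(\vf)G_{[2]}^2\Big]\sqrt{-g}\,d^4x ,
\end{equation}
where $F_{[2]}$ carries an electric charge $Q$ and $G_{[2]}$ a magnetic charge $P$. The charges enter the static equations through the potential $V\propto Q^2/f_1+P^2f_2$. Let $\psi$ be the deviation of $\vf$ from the minimum of $V$. We normalize $V(0)=1$ and put $W=\ln V$. The dilaton couplings $f_1=e^{b\vf}$, $f_2=e^{a\vf}$, with $a,b>0$, give
\begin{equation}\label{V}
V=\frac{b\,e^{a\psi}+a\,e^{-b\psi}}{a+b}.
\end{equation}

We use the standard reduction in the harmonic gauge \cite{GM,Dav}. Up to a constant factor, the metric behind the outer horizon is
\begin{equation}
ds^2=e^{\chi}dt^2+e^{-\chi}\big(-\varrho^4d\tau^2+\varrho^2d\Omega_2^2\big),\qquad \varrho=\frac1{2\cosh(\tau/2)},
\end{equation}
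and the field equations are
\begin{equation}\label{eom}
\ddot\chi=-e^\chi V,\qquad \ddot\psi=-e^\chi V',\qquad \dot\chi^2+\dot\psi^2+2e^\chi V=1 .
\end{equation}
After a rescaling of the dilaton, the same equations hold in every dimension $D\ge4$ \cite{Dav}.

\subsection{Regular horizons}

The outer horizon lies at $\tau=-\infty$, where $\dot\chi\to1$ and $\psi\to s$. The horizon value $s$ fixes the solution of (\ref{eom}) up to a translation of $\tau$, and $s=0$ is RN. The functions $\chi-\tau$ and $\psi$ are analytic in $e^\tau$, so the solution continues to the exterior. There $\varrho=1/(2|\sinh(\tau/2)|)$, and spatial infinity is at $\tau=0$. The free translation can be chosen so that the exterior solution reaches $\tau=0$. Thus every $s$ occurs for a one-parameter family of asymptotically flat black holes, and we count such a family as one solution.

We call a solution \emph{regular} if $\dot\psi\to0$ and $\psi$ has a finite limit $\ts$ as $\tau\to+\infty$. Then $\dot\chi\to-1$, and $\tau=+\infty$ is a second analytic horizon. If $\dot\psi$ does not tend to zero, the invariant $(\nabla\vf)^2=-e^\chi\varrho^{-4}\dot\psi^2$ is unbounded. We write $n$ for the number of zeros of $\psi$ between the horizons. For $s\ne0$ these zeros are simple.

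\section{The equivalent dynamical system}

Since $\ddot\chi<0$, we can use $x=\dot\chi$ as a coordinate. With $p=\dot\psi$, Eqs.~(\ref{eom}) become
\begin{equation}\label{hod}
\psi_x=-\frac{2p}{1-x^2-p^2},\qquad p_x=W'(\psi).
\end{equation}
The outer horizon is at $x=1$, where $\psi=s$ and $p=0$. Writing $p=-(1-x)g$ gives a Volterra equation with no singularity at that point:
\begin{equation}\label{volt}
\psi_x=\frac{2g}{1+x-(1-x)g^2},\qquad g=\frac1{1-x}\int_x^1W'(\psi)\,dx',\qquad\psi(1)=s .
\end{equation}
Its solution $\psi(x;s)$ is analytic in $s$. The system (\ref{hod}) is invariant under the reflection $(x,p)\to(-x,-p)$. Hence a solution is regular exactly when, for some $\ts$,
\begin{equation}\label{match0}
\psi(0;s)=\psi(0;\ts),\qquad p(0;s)=-p(0;\ts).
\end{equation}

Now put $x=\cos\theta$ and $p=v\sin\theta$, so that $|v|<1$ and
\begin{equation}\label{ang}
\psi_\theta=\frac{2v}{1-v^2},\qquad v_\theta=-W'(\psi)-v\cot\theta .
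\end{equation}
Regular black holes are therefore the axisymmetric solutions of
\begin{equation}\label{sph}
\mathrm{div}\,\frac{\nabla\psi}{1+\sqrt{1+|\nabla\psi|^2}}+W'(\psi)=0
\end{equation}
on the unit sphere, whose poles represent the two horizons. Linearization gives the Legendre equation of degree $\nu$, where $\nu(\nu+1)=2W''(0)$. This is the origin of the triangular numbers found in \cite{Dav,GGW}.

\subsection{Solutions of the first class}

In this subsection $W$ is an arbitrary even analytic function. For example, a single Maxwell field with $f_1=f_2=f$, $f(-\vf)=1/f(\vf)$ and $|Q|=|P|$ has $V=\cosh\ln f$.

\begin{theorem}\label{T1}
For each integer $n\ge1$ there is an even function $W_n=\frac14n(n+1)\psi^2+O(\psi^4)$, real analytic near $0$, for which every solution with small $s\neq0$ is regular, has $n$ zeros and has $\ts=(-1)^ns$.

Conversely, let $W$ be even and real analytic near $0$, with $W(0)=0$ and $W''(0)>0$. If there are regular solutions with $s\ne0$ and $|s|+|\ts|$ arbitrarily small, then $W=W_n$ for some $n$.
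\end{theorem}

We prove this in five steps.

\emph{1. The shooting function.} For small $s$, the functions
\[
\psi(0;s)=sP_\nu(0)+O(s^3),\qquad p(0;s)=-\tfrac s2P_\nu'(0)+O(s^3)
\]
are odd and analytic. Suppose that (\ref{match0}) has arbitrarily small nonzero solutions. If $P_\nu(0)\ne0$, the first equation forces $\ts=s$. If $P_\nu'(0)\ne0$, the second forces $\ts=-s$. So one of these two numbers vanishes. Then $P_\nu$ is even or odd, hence regular at $x=-1$, and $\nu=n$ is an integer. Define
\[
(E,B)=(p,\psi)|_{x=0}\quad(n\text{ even}),\qquad (E,B)=(\psi,p)|_{x=0}\quad(n\text{ odd}).
\]
Then $E=O(s^3)$ and $B=B_0s+O(s^3)$ with $B_0\ne0$. For small $s,\ts$, Eq.~(\ref{match0}) is equivalent to $\ts=(-1)^ns$ and $E(s)=0$. The zeros of $E$ accumulate at $0$, so $E\equiv0$.

Put $N=n(n+1)$ and $W=N\psi^2/4+\Omega$. It remains to show that $E[\Omega]\equiv0$ has exactly one even analytic solution $\Omega=O(\psi^4)$. The number of zeros is then that of $P_n$.

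\emph{2. Bounds.} We use the Banach algebra of power series in $s$ with norm $\|f\|_r=\sum|f_j|r^j$, and we put $|\Omega|_r=\|\Omega''\|_r$. Choose $\gamma>0$ with $|P_n(x)|\le1-2\gamma(1-x)$ on $[0,1]$. We claim that if $\eta$ is small, $r\le\eta$ and $|\Omega|_r<\eta$, then the solution of (\ref{volt}) on $[0,1]$ is holomorphic in $\Omega$ and satisfies
\begin{equation}\label{bounds}
\|\psi\|_r\le r\big(1-\gamma(1-x)\big),\qquad\|\psi-sP_n\|_r\le C\eta r(1-x),\qquad\|B_s-B_0\|_r\le C\eta .
\end{equation}
Here $C$ depends only on $n$.

To see this, put $\phi=\psi_x-sP_n'$. Eq.~(\ref{volt}) takes the form
\[
\phi-\mathcal K\phi=\mathcal R(\phi),\qquad \mathcal K\phi=-\frac N{1-x^2}\int_x^1dx'\int_{x'}^1\phi\,dx'' ,
\]
where $\mathcal R$ collects the term with $\Omega'$ and the terms at least cubic in $g$. Since $\|\mathcal K\phi(x)\|_r\le N\int_x^1\|\phi\|_r$, the inverse of $1-\mathcal K$ has norm at most $e^N$. On the ball $\sup_x\|\phi\|_r\le\gamma r$ the first bound in (\ref{bounds}) holds, so $\psi$ may be substituted into $\Omega'$ and $\Omega''$. On this ball $\mathcal R$ is $O(\eta r)$ and has Lipschitz constant $O(\eta)$. The contraction principle gives the solution, its holomorphy and the second bound. The derivative $\psi_s$ solves the linearized equation, whose coefficients differ from those of the Legendre problem by $O(\eta)$ in the same norm. This gives the third bound.

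\emph{3. Variation of the potential.} Let $\delta\psi,\delta p$ be the first variation under $\Omega\to\Omega+\Delta$. From (\ref{hod}),
\[
\p_x(\psi_s\,\delta p-p_s\,\delta\psi)=\psi_s\Delta'(\psi)=\p_s\Delta(\psi).
\]
The bracket vanishes at $x=1$. Integration gives
\begin{equation}\label{wr}
B_s\,\delta E-E_s\,\delta B=-(-1)^n\p_s\mathcal M\Delta,\qquad\mathcal M\Delta=\int_0^1\Delta\big(\psi(x;s)\big)\,dx .
\end{equation}
For even $j$ we have $m_j=\int_0^1P_n^j\,dx\ge c/j$, because $P_n\ge1-\frac N2(1-x)$. By (\ref{bounds}),
\[
\Big\|\int_0^1\psi^j dx-m_js^j\Big\|_r\le C\eta\,jr^j\int_0^1(1-x)\big(1-\gamma(1-x)\big)^{j-1}dx\le\frac{C\eta\,r^j}{j}.
\]
So $\mathcal M$ is a small perturbation of a diagonal operator. We now fix $\eta$ small. Then $\mathcal M$ is invertible on even series of order at least four, with
\begin{equation}\label{inv}
\sum_j|\Delta_j|\,r^j/j\le C\|\mathcal M\Delta\|_r .
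\end{equation}

\emph{4. Existence.} Suppose $|\Omega|_r\le\eta/2$, and put $e=\|E\|_r/r$. Define
\[
\Delta=(-1)^n\mathcal M^{-1}\int_0^sB_sE\,ds .
\]
Let $r'=(1-d)r$ with $0<d\le1/4$. Then (\ref{inv}) gives $|\Delta|_{r'}\le Cd^{-3}e$, and (\ref{wr}) gives $E+\delta E=E_s\,\delta B/B_s$. We have $\|E_s\|_{r'}\le e/d$. Cauchy estimates in $\Omega$ give $\|\delta B\|_{r'}\le Cr|\Delta|_{r'}$. They also bound the Taylor remainder of $E$ by $Cr|\Delta|_{r'}^2$, provided $|\Delta|_{r'}\le\eta/4$. Therefore
\begin{equation}
\|E[\Omega+\Delta]\|_{r'}/r'\le Cd^{-6}e^2 .
\end{equation}
Start from $\Omega=0$ at a radius $r_0$, where $e_0=O(r_0^2)$, and take $d=2^{-k-2}$ at step $k$. The radii stay above $r_0/2$, and $e_{k+1}\le C\,64^ke_k^2$. For small $r_0$ the errors decay superexponentially, and the norms of the corrections sum to less than $\eta/4$. The limit $\Omega$ is real, even and analytic, and $E[\Omega]\equiv0$.

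\emph{5. Uniqueness.} Suppose that two solutions differ by $\Delta=\Delta_j\psi^j+\dots$ with $\Delta_j\ne0$. Along the segment joining them, $\delta B=O(s^{j-1})$ and $E_s=O(s^2)$. By (\ref{wr}), their functions $E$ differ by $-(-1)^njm_j\Delta_js^{j-1}/B_0+O(s^{j+1})$. This is not zero, a contradiction. Theorem~\ref{T1} is proved.

\medskip
The known exact dyons are regular for all $s$, so $W_1=\ln\cosh\psi$ and $W_2=\ln\cosh\sqrt3\psi$. In general, multiplying (\ref{sph}) by $P_n$ and integrating at order $s^3$ gives
\begin{equation}
W_n=\frac{n(n+1)}4\psi^2-\frac{\int_{-1}^1(1-x^2)^2P_n'^4dx}{32\int_{-1}^1P_n^4dx}\,\psi^4+\dots
\end{equation}
For $n=3$ the two integrals are $47232/5005$ and $482/5005$. Hence $W_3=3\psi^2-\frac{738}{241}\psi^4+\dots$, which corresponds to $\ln f=\sqrt6\,(\vf-\frac5{482}\vf^3+\dots)$. The correction to the exponential coupling is small but not zero. We show in Section~4.3 that a correction is needed for every $n\ge3$.

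\section{Solutions of the second class}

We return to the potential (\ref{V}) and put
\[
\lambda=a+b,\quad\ep=1/\lambda,\quad\alpha=a/\lambda,\quad\beta=b/\lambda,\quad q=\alpha\beta,\quad y=\lambda\psi .
\]
The ratio $a/b$ is fixed and $\lambda\to\infty$. Then $W=w(y)=\ln(\beta e^{\alpha y}+\alpha e^{-\beta y})$. This function is strictly convex, has its minimum $0$ at $y=0$, and satisfies $|w'|<1$. Eqs.~(\ref{ang}) describe a fast oscillator with weak friction:
\begin{equation}\label{fast}
y_\theta=\frac{2\lambda v}{1-v^2},\qquad v_\theta=-\lambda w'(y)-v\cot\theta .
\end{equation}
Its energy satisfies
\begin{equation}\label{ell}
\ell=w(y)-\ln(1-v^2)=\ln\frac{\sin^2\theta}2-\chi,\qquad\ell_\theta=-\frac{2v^2}{1-v^2}\cot\theta .
\end{equation}
Thus $\ell$ starts at $w(\lambda s)$, decreases until $\theta=\pi/2$, and then increases. In particular, every solution reaches $\theta=\pi/2$. The action of the oscillator is proportional to
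\begin{equation}\label{A}
A(\ell)=q\int_{w(y)\le\ell}\sqrt{1-e^{w(y)-\ell}}\,dy .
\end{equation}

We need the behaviour of $A$ at both ends. Let $Y(\ell)$ be the length of the interval $\{w\le\ell\}$. Then
\[
A'(\ell)=\frac q2\int_0^\ell\frac{e^{-u}\,Y'(\ell-u)}{\sqrt{1-e^{-u}}}\,du>0 .
\]
Since $Y'\to1/q$, we get $A'(\infty)=1$. Next, substitute $w=z^2/2$. The second, third and fourth derivatives of $w$ at $0$ are $q$, $q(\alpha-\beta)$ and $q(1-6q)$. So the even part of $dy/dz$ is $q^{-1/2}(1+\frac{1-q}{12q}z^2+\dots)$. Rescaling $z$ by $\sqrt{2\ell}$ in (\ref{A}) shows that $A$ is analytic on $[0,\infty)$, and that
\begin{equation}\label{Aexp}
A(\ell)=\pi\sqrt{q/2}\,\Big(\ell+\frac{2-11q}{48q}\,\ell^2+\dots\Big).
\end{equation}

Let $\Lambda$ be the inverse function of $A$. Its derivative is positive and continuous on $[0,\infty]$. Define
\begin{equation}\label{F}
\Phi(\theta,\sigma)=q\int_0^\theta\Lambda'\Big(\frac{\sigma}{\sin\vartheta}\Big)d\vartheta,\qquad F(\sigma)=\Phi(\pi,\sigma)=2\Phi(\pi/2,\sigma).
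\end{equation}
The function $F$ is continuous on $[0,\infty]$, with $F(0)=\sqrt{2q}$ and $F(\infty)=\pi q$. Moreover,
\begin{equation}\label{Fsmall}
F(\sigma)-F(0)=2q\Lambda''(0)\,\sigma\ln(1/\sigma)+O(\sigma),\qquad\sigma\to0,
\end{equation}
and $\Lambda''(0)$ has the sign of $11q-2$. If $q\ne2/11$, then (\ref{Fsmall}) shows that $F$ is not constant. If $q=2/11$, then $F(0)\ne F(\infty)$. So $F$ is never constant.

\begin{theorem}\label{T2}
Fix any ratio $a/b>0$. The function $F$ is analytic on $(0,\infty)$, and the following hold as $\lambda=a+b\to\infty$.
\begin{enumerate}
\item[(i)] Uniformly over all regular solutions with $s\ne0$,
\begin{equation}\label{rule}
n=\lambda F(|s|)+o(\lambda).
\end{equation}
\item[(ii)] Let $I$ be a compact interval not containing $0$. The number of regular solutions with $s\in I$ is
\begin{equation}\label{count}
\lambda\int_I\big|F'(|s|)\big|\,ds+o(\lambda),
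\end{equation}
and these solutions satisfy $\ts=(-1)^ns+o(1)$.
\item[(iii)] Suppose also that $F'(|s|)\neq0$ on $I$. For large $\lambda$, each $n$ occurs for at most one regular solution with $s\in I$. It occurs for exactly one if $n/\lambda$ lies in a fixed compact subset of the interior of $\{F(|s|):s\in I\}$.
\end{enumerate}
\end{theorem}

The proof follows the dilaton through two regimes. Near a horizon the motion is a billiard in a narrow wedge, and away from the horizons it is adiabatic. We control both regimes for complex $s$. This allows us to count the solutions as well as locate them.

\subsection{Motion away from the outer horizon}

Let $\theta_k(s)$ and $\ell_k(s)$ be the values of $\theta$ and $\ell$ at the $k$th zero of $\psi$. Put $\sigma=\pm s$, with the sign chosen so that $\re\sigma>0$. Define the wall angles by $\cot\omega_+=a$ and $\cot\omega_-=b$. Below, $\omega$ means $\omega_+$ for an excursion into $\psi>0$ and $\omega_-$ for one into $\psi<0$. With $K=4/\min(\alpha,\beta)$, let $\mathcal D$ be the complex domain
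\[
\ep\le\re\theta\le\pi-K\ep,\qquad|\mathrm{Im}\,\theta|\le\eta\sin\re\theta,\qquad|\ell|\ge L,\qquad|\arg\ell|\le\eta .
\]

\begin{lemma}\label{L1}
There are constants $\eta,c,L>0$ such that the following hold uniformly for large $\lambda$. For $\lambda|\sigma|\ge L$ and $|\arg\sigma|\le\eta$, the data of the first zero are holomorphic in $s$, and
\[
\theta_1=2\omega+O(\ep e^{-c\lambda|\sigma|}),\qquad\ell_1\sin\theta_1=\sigma+O(\ep).
\]
The map from one zero to the next is holomorphic on $\mathcal D$, and
\[
\theta_{k+1}=\theta_k+2\omega+O(\ep e^{-c|\ell_k|}),\qquad\ell_{k+1}\sin\theta_{k+1}=\ell_k\sin\theta_k+O(\ep).
\]
\end{lemma}

The proof is in the Appendix. Note that $\omega_++\omega_-=\ep/q+O(\ep^3)$. As long as the data remain in $\mathcal D$, each step increases $\re\theta$ by at least $\ep$, and summation gives
\begin{equation}\label{bil}
\ell_k\sin\theta_k=\sigma+O(k\ep),\qquad\theta_k=k\ep/q+O(\ep)+O\big(k\ep\,e^{-c\min_{j<k}|\ell_j|}\big).
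\end{equation}
Here $\ell_0=\lambda\sigma$, and the term $O(\ep)$ in $\theta_k$ is real.

Suppose $|\sigma|\ge\sigma_0>0$ and $|\arg\sigma|\le\eta/2$. Induction using (\ref{bil}) shows that the data do remain in $\mathcal D$ for $k\ep\le\zeta_*$, where $\zeta_*>0$ is any sufficiently small number, depending on $\sigma_0$. Indeed, in this range $|\ell_k|\ge c\sigma_0/\zeta_*$. For large real $\sigma$, the same induction continues until $\theta_k>\pi-K\ep$.

\begin{lemma}\label{L2}
Let $\mathcal C$ be a compact subset of $\{0<\theta<\pi,\ \ell>0\}$. For large $\lambda$, the map from one zero to the next is holomorphic on a neighbourhood of $\mathcal C$ independent of $\lambda$, and moves points by $O(\ep)$. Two successive steps give
\[
\theta\mapsto\theta+\frac{2\ep}qA'(\ell)+O(\ep^2),\qquad\ell\mapsto\ell-\frac{2\ep}qA(\ell)\cot\theta+O(\ep^2).
\]
\end{lemma}

\begin{proof}
In the time $\lambda(\theta-\theta_k)$, the system (\ref{fast}) is analytic in $\ep$ and in the initial data. At $\ep=0$ its orbits are the closed curves $v^2=1-e^{w-\ell}$, which cross $y=0$ transversally. On such a curve $\oint v\,dy=2A/q$, and the period is $\oint\frac{1-v^2}{2v}dy=2A'/q$. Finally, (\ref{ell}) reads $d\ell=-\ep\cot\theta\,v\,dy$.
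\end{proof}

The two-step map is an Euler scheme, in the time $\zeta=k\ep$, for the flow
\begin{equation}\label{flow}
\frac{d\theta}{d\zeta}=\frac{A'(\ell)}q,\qquad\frac{d\ell}{d\zeta}=-\frac{A(\ell)}q\cot\theta .
\end{equation}
By the discrete Gronwall inequality, its real or complex iterates follow this flow with error $O(\ep)$ for bounded times, while the flow stays in the neighbourhood of $\mathcal C$. The flow conserves $J=A(\ell)\sin\theta$ and $\Phi(\theta,J)-\zeta$.

We start the flow at $k_*=\lfloor\zeta_*\lambda\rfloor$, with the data (\ref{bil}). For real $s$, let first $\lambda\to\infty$ and then $\zeta_*\to0$. Since $A(\ell)/\ell\to1$ as $\ell\to\infty$, we obtain
\begin{equation}\label{adi}
A(\ell_k)\sin\theta_k-|s|\to0,\qquad\Phi(\theta_k,|s|)-k\ep\to0 .
\end{equation}
This holds uniformly for $|s|$ in compact subsets of $(0,\infty)$ and $\theta_k$ in compact subsets of $(0,\pi)$. The first relation identifies the adiabatic invariant with the horizon value of the dilaton.

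Now fix a real $s_0\ne0$ and a small $\zeta_*$. By (\ref{bil}), $\theta_{k_*}$ and $\ell_{k_*}$ are holomorphic and uniformly bounded on a disc about $s_0$. By Cauchy's estimate, on a smaller disc independent of $\lambda$ they are as close as we wish to their real values at $s_0$. Lemma~\ref{L2} then applies on this disc. Consequently, if $k\ep\to\zeta_0=\Phi(\pi/2,|s_0|)$, the functions $\theta_k,\ell_k$ are holomorphic and uniformly bounded there. Vitali's theorem and (\ref{adi}) give, uniformly on a smaller disc,
\begin{equation}\label{hol}
A(\ell_k)\sin\theta_k\to\sigma,\qquad\theta_k\to\Theta(\sigma).
\end{equation}
Here $\Theta$ is holomorphic, and $\Phi(\Theta(\sigma),\sigma)=\zeta_0$ for real $\sigma$. It follows that
\begin{equation}\label{FTheta}
F(\sigma)-F(|s_0|)=2q\int_{\Theta(\sigma)}^{\pi/2}\Lambda'\Big(\frac\sigma{\sin\vartheta}\Big)d\vartheta=h(\sigma)\big(\pi-2\Theta(\sigma)\big),
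\end{equation}
where $h$ is analytic and nonzero near $|s_0|$. In particular, $F$ is analytic.

\subsection{Matching at the inner horizon}

Take any sequence of regular solutions with $s\neq0$ and $\lambda\to\infty$, and put $m=\ell(\pi/2)$. We first show that $|s|$, $|\ts|$ and $A(m)$ have the same limit in $[0,\infty]$ along any subsequence on which $|s|$ and $|\ts|$ converge. By reflection it suffices to compare $|s|$ with $A(m)$.

Eq.~(\ref{ell}) gives $|\ell_\theta|\le2|\cot\theta|(e^\ell-1)$, and hence
\begin{equation}\label{mid}
1-e^{-m}\le1-e^{-\ell}\le\frac{1-e^{-m}}{\sin^2\theta}.
\end{equation}
Suppose that $|s|$ has a positive or infinite limit. Apply (\ref{adi}) or (\ref{bil}), respectively, at a zero within $O(\ep)$ of $\pi/2$. Together with (\ref{mid}), this proves the claim.

For the remaining case we show that $m\ge m_0>0$ keeps both horizon values away from $0$. First, there is a zero within $O(\ep)$ of $\pi/2$. To see this, consider a subinterval of $[\pi/4,3\pi/4]$ on which, say, $y>0$. Where $w(y)\ge m_0/2$ we have $v_\theta\le-c\lambda$, while $v_\theta\le1$ throughout. Since $|v|<1$, this part has total length $O(\ep)$. Where $w(y)<m_0/2$ we have $|y_\theta|\ge c\lambda$, so $y$ is monotone. Each component of this second part therefore has length $O(\ep)$ and touches an end of the subinterval. So the subinterval has length $O(\ep)$.

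Start from this zero, and pass to a subsequence on which its energy converges in $[m_0,\infty]$. If the limit is finite, Lemma~\ref{L2} carries the solution to $\theta\approx\pi-\theta_*$, for a small fixed $\theta_*$, with $\ell\sin\theta\ge A(m_0)/2$. Lemma~\ref{L1} then changes $\ell\sin\theta$ by only $O(\theta_*)$ before $\theta$ exceeds $\pi-K\ep$. If the limit is infinite, Lemma~\ref{L1} applies from the start. In both cases we reach a zero with $\ell\ge c\lambda$. But $\ell\le w(\lambda\ts)\le\lambda|\ts|$, so $|\ts|\ge c$. By reflection, $|s|\ge c$ as well. Thus $s\to0$ implies $m\to0$, and the claim follows.

\emph{Proof of (i).} Let $\sigma$ be the common limit. If $0<\sigma\le\infty$, then (\ref{adi}) or (\ref{bil}) shows that each half of $(0,\pi)$ contains $\lambda\Phi(\pi/2,\sigma)+o(\lambda)$ zeros, as required.

Let $\sigma=0$. By (\ref{mid}), $\ell\to0$ uniformly on $[\delta,\pi-\delta]$ for each $\delta>0$. There the polar angle of $(\sqrt q\,y,\sqrt2\,v)$ turns at the rate $\lambda\sqrt{2q}\,(1+o(1))$. This gives $\lambda F(0)(1-2\delta/\pi)+o(\lambda)$ zeros.

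It remains to bound the number of zeros near the poles. On $(0,\pi/2)$ the function $u=\sqrt{1-e^{-\ell}}$ decreases. We have $|w'|\le Cu$, and $|v|=u$ at each zero. Also $u(0)\le C\min(1,\lambda|s|)$. Integrating $(v\sin\theta)_\theta=-\lambda w'\sin\theta$ gives $|v|\le C\lambda\theta\,u(0)$. So $|y-\lambda s|\le C(\lambda\theta)^2\lambda|s|$ for small $\lambda\theta$, and $\theta_1\ge c\ep$. Between consecutive zeros $v$ vanishes, so the same equation gives
\[
\sin\theta_k\le C\lambda(\theta_{k+1}-\theta_k)\sin\theta_{k+1}.
\]
Either $\theta_{k+1}\ge2\theta_k$ or $\sin\theta_{k+1}\le2\sin\theta_k$, and in both cases the spacing is at least $c\ep$. Hence there are $O(\lambda\delta)$ zeros within $\delta$ of either pole. Letting $\delta\to0$ proves (i), since the sequence was arbitrary.

\emph{Proof of (ii) and (iii).} The relation $\ts=(-1)^ns+o(1)$ follows from the common limit and the simplicity of the zeros. Fix $s_0\in I$ and a sequence with $n\ep\to F(|s_0|)$ and $n$ of fixed parity. Put $k=\lceil n/2\rceil$ and $\tilde k=n+1-k$. For real $(s,\ts)$ near $(s_0,(-1)^ns_0)$, a regular solution with $n$ zeros exists exactly when
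\begin{equation}\label{match}
A(\ell_k(s))\sin\theta_k(s)=A(\ell_{\tilde k}(\ts))\sin\theta_{\tilde k}(\ts),\qquad\theta_k(s)+\theta_{\tilde k}(\ts)=\pi .
\end{equation}
Indeed, these equations say that the solution starting at $s$ and the reflection of the one starting at $\ts$ share a zero with the same $|v|$. The signs of $v$ agree by the choice of the sign of $\ts$.

By (\ref{hol}) and Rouch\'e's theorem, the first equation has a unique holomorphic solution $\ts(s)$ near $s_0$. It is real for real $s$, and it tends to $(-1)^ns$. The second equation then becomes the vanishing of a holomorphic function that converges to $2\Theta(\sigma)-\pi$. By (\ref{FTheta}) and Hurwitz's theorem, the number of its complex roots near $s_0$ equals the order of the zero of $F(\sigma)-F(|s_0|)$. If that order is one, the root is real, by complex conjugation.

By (i), regular solutions in $I$ with given $n$ can accumulate only at roots of $F(|s|)=\lim n\ep$. Compactness now gives (iii). It also shows that, for general $I$, each $n$ occurs at most $M$ times, where $M-1$ is the number of zeros of $F'(|s|)$ in $I$, counted with multiplicity. This number is finite because $F$ is analytic and not constant.

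Finally, remove from $I$ small neighbourhoods of the critical points of $F$, and apply (iii) to the remaining intervals. By (i) and the bound $M$, the removed part contains an arbitrarily small multiple of $\lambda$ solutions. This proves (\ref{count}) and completes the proof of Theorem~\ref{T2}.

\subsection{The limiting curve}

Let $\mathcal N(a,b)$ be the total number of regular solutions with $s\ne0$. Exhausting both half-lines by intervals in (\ref{count}) gives
\begin{equation}\label{total}
\liminf_{\lambda\to\infty}\frac{\mathcal N(a,b)}{a+b}\ge2\int_0^\infty|F'|\,d\sigma\ge2\big|\pi q-\sqrt{2q}\big| .
\end{equation}
The middle expression is positive for every ratio. This includes $q=2/\pi^2$, where the two ends of the curve have the same height. Two cases deserve separate comment.

\begin{itemize}
\item \emph{Equal couplings.} Here $e^w=\cosh(y/2)$. Differentiate (\ref{A}) and substitute $e^w=1+(e^\ell-1)\sin^2\phi$. This gives
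\[
A'(\ell)=\frac{2\mathbf E(\mu)-(1-\mu)\mathbf K(\mu)}{\sqrt{2(1+\mu)}},\qquad\mu=\tanh\frac\ell2,
\]
where $\mathbf K,\mathbf E$ are the complete elliptic integrals with parameter $\mu$. Then
\[
\frac{dA'}{d\mu}=\frac{(1-\mu)(\mathbf E-\mathbf K)}{2\sqrt2\,\mu(1+\mu)^{3/2}}<0 .
\]
So $\Lambda''>0$ and $F'>0$ on $(0,\infty)$. The branches in Fig.~1 of \cite{Dav} therefore converge, after rescaling, to the single curve $n/a=2F(|s|)$, which rises from $\sqrt2$ to $\pi/2$. There are at least $(\pi/2-\sqrt2-o(1))a$ solutions with $s>0$.

\item \emph{Intermediate ratios.} Let $2/11<q<2/\pi^2$, a range that includes $2.55\le a/b\le3.18$. By (\ref{Fsmall}), $F$ first rises above $F(0)$, but $F(\infty)<F(0)$. By Theorem~\ref{T2}(iii), there are at least $c\lambda$ values of $n$ that each occur for two or more solutions with $s>0$. So the number of zeros does not label the solutions, as it did in the computations of \cite{Dav} for $a=b$.
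\end{itemize}

We can now check that $W_n\ne\ln\cosh a\psi$ for all $n\ge3$. Otherwise $a^2=n(n+1)/2$, and $E(s)$ vanishes for all real $s$ by analyticity. All solutions with $s>0$ are then regular and, by continuity, have $n$ zeros. By symmetry, $\theta_k+\theta_{n+1-k}=\pi$. Take $k=\lceil n/2\rceil$ and let $s\to\infty$. Since $(n+2)\omega<(n+2)/a<\pi$, the last remark of the Appendix applies and gives $2(n+1)\omega=\pi$. Thus
\[
\frac{n(n+1)}2=\cot^2\frac\pi{2n+2}<\frac{4(n+1)^2}{\pi^2}.
\]
The inequality forces $n\le4$. For $n=3,4$ the squared cotangent equals $3+2\sqrt2$ and $5+2\sqrt5$, which are not integers.

\section{Conclusion}

We have described both classes of two-horizon dyons found in \cite{Dav}, in a wider setting and without numerical input.

For the second class, the discreteness has the form of a semiclassical quantization. The dilaton oscillates rapidly between the horizons, and its adiabatic invariant equals its horizon value. Regularity fixes the number of oscillations through (\ref{rule}). This gives the positions and the density of the solutions for any ratio of the two couplings. It also shows that the curve of solutions folds back for some ratios.

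For the first class, the triangular sequence of \cite{PTW} is exactly right if the coupling function is allowed to depend on $n$. Each triangular number selects one even analytic potential. For all other such potentials with a nondegenerate minimum, RN is isolated among two-horizon solutions. The string and Kaluza--Klein potentials are the first two members of this infinite series.

Two limitations remain. The potentials $W_n$ with $n\ge3$ are constructed only near their minimum, and we do not know how far they extend. Also, the count (\ref{count}) is asymptotically exact on intervals away from $s=0$ and $s=\infty$, but for the total number we have proved only the lower bound (\ref{total}). We expect that $\mathcal N/\lambda$ converges to the middle expression there. A proof would need a bound on the number of solutions with given $n$ near the two ends of the spectrum.

\section*{Appendix: Reflection from an exponential wall}

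Here we prove Lemma~\ref{L1}. The symmetry $\psi\to-\psi$, $a\leftrightarrow b$ lets us assume that the excursion is into $\psi>0$. The constant $c>0$ may decrease from line to line.

\emph{From one zero to the next.} Write $(\theta,\ell)$ for the data at the initial zero $\tau_k$. Introduce the time $t=\lambda\sin\theta\,(\tau-\tau_k)$ and the vector $X=(\xi,y)$, where $\xi=\chi-2\ln\sin\theta$. Eqs.~(\ref{eom}) become
\begin{equation}\label{X}
X''=-\beta e^{u}(\ep^2,\alpha)-\alpha e^{u-y}(\ep^2,-\beta),\qquad u=\xi+\alpha y,
\end{equation}
with
\[
X(0)=(-\ell-\ln2,\,0),\qquad X'(0)=(\mu,\sqrt{1-e^{-\ell}}),\qquad\mu=\ep\cot\theta .
\]
If the second exponential is dropped, an exact solution is
\begin{equation}\label{X0}
X^0=(-\ell-\ln2+\mu t,\ t)-\frac{2(\ep^2,\alpha)}{\ep^2+\alpha^2}\ln\big(1+e^{\kappa(t-t_0)}\big),
\end{equation}
where
\[
\kappa=\alpha+\mu,\qquad\kappa t_0=\ell+\ln\frac{4\kappa^2}{\beta(\ep^2+\alpha^2)} .
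\]
Put $\hat\theta=\theta+2\omega$. The outgoing velocity of $X^0$ is $(\ep\cos\hat\theta/\sin\theta,-\rho)$, where
\[
\rho=\frac{\sin\hat\theta}{\sin\theta}=\frac{\alpha^2+2\alpha\mu-\ep^2}{\alpha^2+\ep^2}.
\]
The outgoing asymptote meets $y=0$ at $T=t_0(1+1/\rho)$.

On $\mathcal D$, the number $\mu$ lies within $O(\eta)$ of the interval $[-\alpha/4,1]$. So $\kappa$ and $\rho$ lie close to fixed compact subsets of $(0,\infty)$. We integrate along the broken line from $0$ to $t_0$ to $T$, and over the unit disc about $T$. For small $\eta$ and large $L$, both segments are nearly horizontal and have length comparable to $|\ell|$. Up to bounded terms, $(u^0,y^0)$ equals $(\kappa(t-t_0),\,t)$ on the first segment and $(\kappa(t_0-t),\,\rho(T-t))$ on the second. Therefore
\begin{equation}\label{exp}
|e^{u^0}|\le Ce^{-c|t-t_0|},\qquad|e^{u^0-y^0}|\le Ce^{-c|\ell|}.
\end{equation}

The difference $Z=X-X^0$ has initial data $O(e^{-c|\ell|})$. While $|Z|\le1$, it satisfies
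\[
Z''=-\beta e^{u^0}(Z_1+\alpha Z_2)(\ep^2,\alpha)+O\big(|Z|^2+e^{-c|\ell|}\big).
\]
By (\ref{exp}) and Gronwall's inequality, solutions of the linear part grow at most linearly away from $t_0$. Its fundamental matrix has constant determinant, so its propagator between any two points of the path is bounded by a power of $|\ell|$. Variation of constants and a continuity argument now give $|Z|+|Z'|=O(e^{-c|\ell|})$ for large $L$. The first component of (\ref{X}) and the initial data of $Z_1$ carry a factor $\ep^2$. Hence $|Z_1|+|Z_1'|=O(\ep^2e^{-c|\ell|})$.

By Rouch\'e's theorem, $y$ has a unique zero in the disc about $T$. It lies at $T+O(e^{-c|\ell|})$ and depends holomorphically on the data. For real data it is the next zero, because $y^0$ is concave and $y$ is $C^1$-close to it. At this zero,
\[
\cos\theta_{k+1}=\lambda\sin\theta\,\xi'=\cos\hat\theta+O\big(\ep|\sin\theta|e^{-c|\ell|}\big),
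\]
which gives the estimate for $\theta_{k+1}$.

For the energy we use (\ref{ell}) and the identity $\ep(\cot\theta+\cot\hat\theta)=\kappa(1-1/\rho)$. They give
\[
\ell_{k+1}=\ell+2\ln\rho-(1-1/\rho)\kappa t_0+O\big(\ep e^{-c|\ell|}/|\sin\theta|\big).
\]
Since $\kappa t_0=\ell+O(1)$ and $\rho-1=O(\ep/|\sin\theta|)$, this equals $\ell/\rho+O(\ep/|\sin\theta|)$. Multiplying by $\sin\theta_{k+1}$ proves the estimate for $\ell_{k+1}$.

\emph{The first zero.} Take $\xi=\chi+2\ln\lambda$ and let $t$ be a translate of $\tau$. Eq.~(\ref{X}) is unchanged. The reference solution is now
\[
X^0=\Big(t-as+\ln\frac2{\beta(\ep^2+\alpha^2)},\ \lambda s\Big)-\frac{2(\ep^2,\alpha)}{\ep^2+\alpha^2}\ln(1+e^t).
\]
Its outgoing velocity is $(\cos2\omega,-\lambda\sin2\omega)$, and $T=s/\sin2\omega$. We integrate along the negative real axis and then from $0$ to $T$. On the negative axis, $|e^{u^0}|\le Ce^t$ and $|e^{u^0-y^0}|\le Ce^{t-c\lambda|s|}$. Gronwall's inequality from $-\infty$ gives $Z,Z'=O(e^{-c\lambda|s|})$ at $t=0$, with an extra factor $\ep^2$ in the first component. The previous argument then applies with $|\ell|$ replaced by $\lambda|s|$. At the zero we find
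\[
\cos\theta_1=\cos2\omega+O(\ep^2e^{-c\lambda|s|}),\qquad\xi=s(\cot2\omega-\cot\omega)+O(1)=-\frac s{\sin2\omega}+O(1).
\]
Since $\ell_1=\ln(\lambda^2\sin^2\theta_1/2)-\xi$, the lemma follows.

\emph{Remark.} For real data, the argument uses only that $\kappa$ and $\rho$ stay in compact subsets of $(0,\infty)$. It therefore also applies at fixed couplings, for $\theta$ in a compact subset of $(0,\pi-2\omega)$. In particular, for fixed $a=b$ and $2k\omega<\pi$, we have $\theta_k\to2k\omega$ as $s\to\infty$.

\end{document}
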